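\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\R}{{\bf R}}
\newcommand{\tu}{\tilde u}
\newcommand{\tJ}{\tilde J}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}_\lambda}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\step}[1]{\underline{\bf #1}\par\nopagebreak}

\begin{document}
\title{Pseudoholomorphic strips in Symplectisations:\\ Compactness without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction, Notation, Results}

This paper deals with the compactness problem for the pseudoholomorphic strips which C.~Abbas introduced in \cite{I,II,III,IV} as a tool for finding Reeb chords. Let $M$ be a closed three-manifold with contact form $\lambda$, contact structure $\xi=\ker\lambda$ and Reeb vector field $X$. A chord of a Legendrian knot $\cL$ is a trajectory $x:[0,T]\to M$ of $X$ with $T>0$ and both ends on $\cL$. We allow $x(0)=x(T)$. We call $T$ the action of the chord, and we call the chord contractible if it is trivial in $\pi_1(M,\cL)$. Chords always exist. This was proved by Mohnke \cite{Mohnke} for the tight sphere and by Hutchings and Taubes \cite{HT} in general. Upper bounds for the action in terms of a symplectic filling can be found in \cite{Mohnke,CM,BC,Cant}. Abbas' method needs no symplectic filling, and it leads to bounds in terms of a spanning surface.

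Let $\cD\subset M$ be a compact oriented embedded surface with boundary $\cL$, and put
\[
\vol(\cD)=\int_{\cD}|d\lambda|.
\]
By Stokes' theorem the positive part $(d\lambda)_+$ of $d\lambda|_{\cD}$ has integral $\frac12\vol(\cD)$. If $\mu$ is an area form on $\cD$, the characteristic foliation is directed by the vector field $Z$ with $i_Z\mu=\lambda|_{\cD}$. We assume that its zeros, which form the singular set $\Gamma$, are non-degenerate. They are elliptic (sources and sinks) or hyperbolic (saddles). A singular point is positive if $d\lambda$ induces the given orientation there, and negative otherwise.

Fix a $d\lambda$-compatible complex structure $J$ on $\xi$. Extend it to $\tJ$ on $\R\times M$ by $\tJ\partial_a=X$, where $a$ is the $\R$-coordinate. We use the normal form of \cite[Proposition 1.4]{III}, which is achieved by a small perturbation of $\cD$, together with the choice of $J$ made in that paper. Thus a neighborhood $U$ of $\cL=\{x=y=0\}$ has coordinates $(\theta,x,y)$ in which
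\[
\lambda=dy+x\,d\theta,\qquad J\partial_x=\partial_\theta-x\,\partial_y ,
\]
and $\cD$ is a union of rays which start on $\cL$ and lie in the planes $\theta=\mathrm{const}$. Near an elliptic point of $\cL$, placed at $\theta=0$, we have $\cD=\{y=-\frac12x\theta,\ x\le0\}$, possibly after replacing $(\theta,x)$ by $(-\theta,-x)$. Away from $U$ no condition is imposed on $J$.

Let $D^+=\{|\zeta|\le1,\ \im\zeta\ge0\}$. By a \emph{solution} we mean a nonconstant smooth map with
\begin{equation}\label{bvp}
\left\{\begin{array}{l}
\tu=(a,u):D^+\to\R\times M,\qquad d\tu\circ i=\tJ\circ d\tu,\\
\tu([-1,1])\subset\R\times\cL,\\
\tu(e^{i\varphi})\in\{0\}\times(\cD\setminus\Gamma)\quad\mbox{for }0\le\varphi\le\pi .
\end{array}\right.
\end{equation}
We call $\gamma(\varphi)=u(e^{i\varphi})$ the \emph{arc} of $\tu$, and we write $E(\tu)=\int_\gamma\lambda$. Under the substitution $\zeta=\tanh\frac\pi4(s+it)$, the solutions are exactly the finite energy strips $\R\times[0,1]\to\R\times M$ of \cite{III} whose upper boundary has positive distance from $\Gamma$ (see section \ref{sec-max}). Convergence in $C^\infty(D^+)$ implies uniform convergence on the strip with all derivatives.

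Near an elliptic point of $\cL$ put
\begin{equation}\label{model}
z=\theta-ix,\qquad v=y+\tfrac12x\theta,\qquad w=a-\tfrac14|z|^2+iv .
\end{equation}
Then $\lambda=dv+\frac12\im(\bar z\,dz)$, and $(z,w)$ are holomorphic coordinates. In them $\R\times\cL=\R^2$ and $\cD=\{v=0,\ \im z\ge0\}$. The \emph{local solutions} of \cite{III} are $(z,w)=(\ve\zeta,-\frac14\ve^2)$ for small $\ve>0$.

Fix an elliptic point $e\in\cL$, and orient $\cD$ so that $e$ is positive, hence a source. The \emph{basin} $\cB\subset\cD\setminus\Gamma$ is the union of the leaves emanating from $e$. Let $\vartheta:\cB\to[0,\pi]$ be the function which is constant on leaves and equals $\arg z$ near $e$. We denote by $\cM$ the space of all solutions whose arc lies in $\cB$, parameterized so that $\vartheta(u(i))=\frac\pi2$. We will see that every continuous family which starts with the local solutions at $e$ stays in $\cM$. A hyperbolic point is called \emph{accessible} if
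\begin{itemize}
\item it is positive and at least one of its stable separatrices in $\cD$ lies in $\cB$, or
\item it is negative and all of its stable separatrices in $\cD$ lie in $\cB$.
\end{itemize}

The main theorem of \cite{III}, Theorem 1.2 there, concerns a smooth family of embedded and pairwise disjoint solutions starting at $e$. It assumes a uniform gradient bound and a uniform distance between the arcs and $\Gamma$. It asserts that the family converges, and that the limit is embedded, is disjoint from the earlier members, and has the same Maslov index and decay rate. Building on this, \cite[Section 4]{IV} analyzes the failure of the gradient bound when $\cD$ is a disk with exactly two singular points. Our main result needs none of these hypotheses.

\begin{theorem}\label{main}
Every sequence $\tu_k=(a_k,u_k)$ in $\cM$ has a subsequence with one of the following properties.
\begin{enumerate}
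\item[(a)] It converges in $C^\infty(D^+)$. Either the limit belongs to $\cM$, or the limit is an elliptic point of $\cL$ and the $\tu_k$ are local solutions at that point.
\item[(b)] We have $\min a_k\to-\infty$, and there is a contractible closed Reeb orbit or a contractible chord whose action is at most
\[
\liminf E(\tu_k)\le\int_{\cB}(d\lambda)_+\le\tfrac12\vol(\cD).
\]
\item[(c)] The arcs $\gamma_k$ accumulate at an accessible hyperbolic point.
\end{enumerate}
Moreover, every solution, viewed as a strip, approaches its end points at exactly the rate $e^{-\frac\pi2|s|}$.
\end{theorem}

For families this takes the following form.

\begin{corollary}\label{family}
Let $(\tu_\tau)_{0<\tau<\tau_0}$ be solutions with pairwise different images which depend continuously on $\tau$ in $C^0(D^+)$ and are the local solutions at $e$ for small $\tau$. Assume that their arcs keep a positive distance from the accessible hyperbolic points. Assume also that either $\inf_\tau\min a_\tau>-\infty$, or that there is no contractible closed orbit and no contractible chord of action at most $\frac12\vol(\cD)$.

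Then, after reparameterization, every sequence $\tu_{\tau_k}$ with $\tau_k\to\tau_0$ has a subsequence which converges in $C^\infty(D^+)$ to an element of $\cM$. If one such limit is immersed, then the whole family converges to it.
\end{corollary}

A gradient bound on the strip bounds $a_\tau$ from below, so this covers the situation of \cite{III}. Since the convergence is smooth up to the corners, an immersed limit of immersed solutions inherits their Maslov index. We do not claim that the limit is embedded and disjoint from the earlier solutions, because this is false, even under the original hypotheses.

\begin{theorem}\label{counter}
There are $M,\lambda,J$, a disk $\cD$, and a family of solutions satisfying all hypotheses of \cite[Theorem 1.2]{III}, whose limit either is not injective or intersects an earlier member of the family. Hence assertions 2 and 5 of that theorem cannot both hold.
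\end{theorem}

These assertions are used in \cite{IV} to continue the family. The filling method can nevertheless be carried out, since theorem \ref{main} makes no reference to embeddedness.

\begin{corollary}\label{fill}
If no hyperbolic point is accessible from $e$, then there is a contractible closed orbit or a contractible chord of action at most $\int_{\cB}(d\lambda)_+\le\frac12\vol(\cD)$.
\end{corollary}

Here $\xi$ need not be tight, $\cD$ may have any genus, and $\cD$ may have saddles. If $\cD$ is a disk, a contractible chord which closes up is a contractible closed orbit. So for the disks with two singular points used in \cite{IV} we obtain a chord with distinct ends as soon as all contractible closed orbits have action greater than $\frac12\vol(\cD)$.

The existence theorem of \cite{IV} applies to unknots in tight manifolds. It assumes that $\mathrm{tb}(\cL)=-1$ and that all contractible closed orbits have action greater than $\vol(\cD)$. One would like to bound the action of a chord with neither assumption. Our last result does this, with the optimal constant and by an elementary argument.

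\begin{theorem}\label{chord}
Let $\xi$ be tight and let $\cD$ be any embedded disk with Legendrian boundary $\cL$. Then $\cL$ has a chord of action at most $\frac12\vol(\cD)$. For every tight $\xi$ there are $\lambda$ and $\cD$ for which the shortest chord has exactly this action.

If $\xi$ is overtwisted, there is a disk $\cD$ for which the quotient of the least action of a chord by $\vol(\cD)$ is unbounded as $\lambda$ ranges over the contact forms of $\xi$. Hence the inequality characterizes tightness.
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item Neither (b) nor (c) can be removed from theorem \ref{main}; see the proof of corollary \ref{fill} and the end of section \ref{sec-sing}. We do not construct a limit object in these two cases. We also do not know whether the limit in corollary \ref{family} is unique when no limit is immersed.
\item Several tools are classical. The comparison argument in section \ref{sec-max} is of the kind used for Bishop disks by Bedford and Gaveau \cite{BG} and by Eliashberg \cite{El}. Sections \ref{sec-sing} and \ref{sec-int} use Bishop's normal form and Bishop's equation \cite{Bishop}. The bubbling argument is Hofer's \cite{Hofer}, and the length--area argument is the Courant--Lebesgue lemma.
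\item The proof of theorem \ref{chord} starts, as Mohnke's does, from the annulus swept out by $\cL$ under the Reeb flow. For the role of large neighborhoods and of the size of overtwisted disks in other problems, see \cite{NP,dPN}.
\end{itemize}

We will use the following result of Hofer \cite{Hofer} and Abbas \cite{A1}, which is restated in \cite[Theorems 1.2 and 1.3]{IV}. The Hofer energy of a curve $\tilde v$ is the supremum of $\int\tilde v^*d(\phi\lambda)$ over all nondecreasing smooth functions $\phi:\R\to[0,1]$.

\begin{theorem}\label{HA}
Let $\tilde v=(b,v)$ be a nonconstant $\tJ$-holomorphic plane, or half-plane with boundary on $\R\times\cL$, of finite Hofer energy. Then $T=\int v^*d\lambda>0$. For suitable radii $R_k\to\infty$, the images under $v$ of the circles (semicircles) of radius $R_k$ converge to a closed orbit (a chord) of action $T$.
\end{theorem}

\section{Reflection and the maximum principle}\label{sec-max}

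The involution $\sigma(a,\theta,x,y)=(a,\theta,-x,-y)$ of $\R\times U$ is antiholomorphic and fixes $\R\times\cL$. Adding a thin reflected collar to $\cD$ gives a smooth surface $\hat\cD$. As observed in \cite{III}, a solution extends locally across the diameter by $\tu(\bar\zeta)=\sigma\tu(\zeta)$. At the corners $\zeta=\pm1$ the extension has boundary on the totally real surface $\{0\}\times(\hat\cD\setminus\Gamma)$. So the usual local elliptic theory \cite[Appendix B]{MS} applies at the corners as well.

By \cite{I}, a finite energy strip whose upper boundary stays away from $\Gamma$ converges at both ends to points of $\{0\}\times\cL$, and it does so at least as fast as $e^{-\frac\pi2|s|}$, together with its derivatives. It is therefore Lipschitz on $D^+$, hence smooth. This justifies the formulation (\ref{bvp}).

Put $d^cf=-df\circ\tJ$. Then $d^ca=\lambda$, and $\omega=dd^ce^a=d(e^a\lambda)$ is compatible with $\tJ$. For a solution $\tu$, the Laplacian of $f\circ\tu$ is given by $\tu^*dd^cf$, and
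\begin{equation}\label{normal}
\partial_r(f\circ\tu)=d^cf(\dot\gamma)\quad\mbox{on the semicircle.}
\end{equation}
If $f$ is $\sigma$-invariant near $\R\times\cL$, then $f\circ\tu$ extends to a smooth even function on the closed unit disk. Lengths are measured with the metric $da^2+\lambda^2+d\lambda(\cdot,J\cdot)$.

\begin{lemma}\label{hopf}
Every solution satisfies $a<0$ off the semicircle and $\lambda(\dot\gamma)>0$ on all of $[0,\pi]$. As a strip it decays at exactly the rate $e^{-\frac\pi2|s|}$. The Hofer energy, $\int u^*d\lambda$ and $\int\tu^*\omega$ all equal $E(\tu)$.
\end{lemma}

{\bf Proof:} The even extension of $a$ is subharmonic and vanishes on the unit circle. If it vanished identically, then $u^*\lambda$ and $u^*d\lambda$ would vanish and $\tu$ would be constant. So the strong maximum principle, Hopf's lemma and (\ref{normal}) give the first statement, including at the corners. In particular $d\tu(\pm1)\ne0$. This gives the decay rate, because $|1\mp\zeta|\sim2e^{-\frac\pi2|s|}$ as $s\to\pm\infty$. The last statement is Stokes' theorem. \qed

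On $\cB$ we have $\lambda=g\,d\vartheta$ with a positive function $g$. Hence $\vartheta$ increases strictly from $0$ to $\pi$ along the arc of a solution in $\cB$, and the normalization in the definition of $\cM$ can be achieved in exactly one way. The arc meets each leaf of $\cB$ once. It cuts off a compact half-disk $\Omega(\tu)\subset\cB\cup\{e\}$, which lies to the left of $\gamma$ and is invariant under the backward flow of $Z$. In particular
\begin{equation}\label{energy}
E(\tu)=\int_{\Omega(\tu)}d\lambda\le\int_{\cB}(d\lambda)_+ .
\end{equation}

\begin{lemma}\label{compare}
Let $R\subset(-\infty,0]\times M$ be compact and let $f$ be smooth near $R$. Assume that $f$ vanishes on the frontier of $R$ in $(-\infty,0]\times M$, and at all points of $R$ in $\{0\}\times\cD$ or in $\R\times\cL$. Assume that $|dd^cf(V,\tJ V)|\le K\,\omega(V,\tJ V)$ on $R$ for all $V$. Then every solution satisfies $|f\circ\tu|\le K(1-e^a)$ on $\tu^{-1}(R)$, and
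\[
|d^cf(\dot\gamma)|\le K\lambda(\dot\gamma)
\]
wherever $\gamma$ lies in the relative interior of $R$.
\end{lemma}

{\bf Proof:} The functions $K(e^a-1)\pm f\circ\tu$ are subharmonic in the interior of $\tu^{-1}(R)$ and nonpositive on its boundary. So they are nonpositive. They vanish on the semicircle, so their radial derivatives there are nonnegative. Now use (\ref{normal}). \qed

\begin{proposition}\label{angle}
There is a constant $\alpha_0>0$ such that the arc of every solution meets the characteristic foliation at an angle of at least $\alpha_0$.
\end{proposition}

{\bf Proof:} Choose a function $f_0$ on $M$ which vanishes on $\cD$ and has $df_0\ne0$ along $\cD$. Apply lemma \ref{compare} to $R=[-1,0]\times M$ and $f=\chi(a)f_0$, where $\chi(-1)=0$ and $\chi=1$ near $0$. Writing $\dot\gamma=\lambda(\dot\gamma)X+V$ with $V\in\xi$, we obtain $|df_0(JV)|\le K\lambda(\dot\gamma)$. Since $\dot\gamma$ is tangent to $\cD$, we also have $df_0(V)=-\lambda(\dot\gamma)\,df_0(X)$. Together these give
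\[
\|df_0|_\xi\|\;|\dot\gamma|\le C\lambda(\dot\gamma).
\]
Both $\|df_0|_\xi\|$ and $\|\lambda|_{T\cD}\|$ are comparable to the sine of the angle between $\xi$ and $T\cD$. Hence $\|\lambda|_{T\cD}\|\,|\dot\gamma|\le C'\lambda(\dot\gamma)$, which is the claim. \qed

\begin{corollary}\label{frontier}
Every point $p\in\cD\setminus(\Gamma\cup\cB)$ has a neighborhood which is disjoint from $\Omega(\tu)$ for all $\tu\in\cM$.
\end{corollary}

{\bf Proof:} Take a flow box around $p$ which meets $\cL$ at most in the leaf through $p$. No arc of $\cM$ ends in this box. By proposition \ref{angle}, an arc passing close enough to $p$ would reach the leaf through $p$ before it can leave the box. This is impossible, since that leaf is not in $\cB$. So a connected neighborhood of $p$ misses all arcs. As $p\notin\Omega(\tu)$, this neighborhood misses $\Omega(\tu)$. \qed

It follows that the condition $\gamma\subset\cB$ is both open and closed among solutions in the $C^0$-topology. So a continuous family which starts in $\cM$ stays in $\cM$, up to parameterization.

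\section{Behavior near the singular points}\label{sec-sing}

We use the Koebe function $k(\eta)=\eta/(1+\eta)^2$. It is holomorphic for $\eta\ne-1$, and it is real precisely on the real axis and on the unit circle.

\begin{proposition}\label{ell-bd}
Every elliptic point $q\in\cL$ has a neighborhood with the following property: each $\tu\in\cM$ whose arc meets it is a reparameterized local solution at $q$.
\end{proposition}

{\bf Proof:} Use the coordinates (\ref{model}) at $q$. Put $\eta=-4w/\ve_0^2$ and $R=\{|\eta|\le1,\ a\le0\}$. Since $-4\,\re w=|z|^2-4a$, the set $R$ is a compact subset of the chart if $\ve_0$ is small, and $\re\eta\ge0$ on $R$. Lemma \ref{compare} applies to $f=\im k(\eta)$ with $K=0$. Hence $\eta\circ\tu$ is real, and so locally constant, on the preimage of $\{|\eta|<1\}$. If this preimage is not empty, it is therefore all of $D^+$, and $w\circ\tu$ is a constant $-\frac14\ve^2$.

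Now $\ve^{-1}z\circ\tu$ is holomorphic, real on the diameter, and of modulus one on the semicircle. So it is a finite Blaschke product. It maps the semicircle injectively into the upper semicircle, hence it has degree one. \qed

At interior singular points we have no normal form for $\cD$ or $J$. We compare with the quadratic model instead.

\begin{proposition}\label{ell-int}
Every elliptic point $q\notin\cL$ has a neighborhood which is disjoint from all arcs of $\cM$.
\end{proposition}

{\bf Proof:} Choose Darboux coordinates centered at $q$ with $\lambda=dv+\frac12\im(\bar z\,dz)$ and $J_q=i$. Then $\cD$ is a graph $v=Q(z)+O(|z|^3)$, where $Q=\alpha|z|^2+\re(\beta z^2)$. Put $m=\frac14-i\alpha$. The linearization of $Z$ at $q$ has determinant $4(|m|^2-|\beta|^2)$, up to a positive factor. So $|\beta|<|m|$, and the quadratic form
\[
P(z)=|z|^2+b\bar z^2+\bar bz^2,\qquad b=-\frac{i\bar\beta}{2m},
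\]
is positive definite.

Pull everything back by the dilation $(a,z,v)\mapsto(\rho^2a,\rho z,\rho^2v)$, and divide the contact form by $\rho^2$. This reproduces $\lambda$. We obtain almost complex structures $\tJ_\rho$ of the same type as $\tJ$, and graphs $v=Q_\rho(z)$. As $\rho\to0$ they converge in $C^\infty_{loc}$ to the structure $\tJ_0$ of (\ref{model}) and to the graph of $Q_0=Q$. Define
\[
\eta_\rho=P(z)-\frac{a+i(v-Q_\rho(z))}{m},\qquad R_\rho=\{|\eta_\rho|\le1,\ a\le0\}.
\]
On the surface we have $\eta_\rho=P$. The function
\[
\eta_0=-\frac wm+\Big(\bar b+\frac{i\beta}{2m}\Big)z^2
\]
is $\tJ_0$-holomorphic. Moreover $\re(m\eta_\rho)=\frac14P-a\ge0$ for $a\le0$. Hence the sets $R_\rho$ are compact and uniformly bounded, and on them $\eta_\rho$ stays away from $-1$.

Lemma \ref{compare} therefore applies to the rescaled solutions and to $f_\rho=\im k(\eta_\rho)$, with constants $K_\rho\to0$. Also $d^cf_\rho+d\,\re k(\eta_\rho)\to0$ uniformly. Since $k'>0$ on $[\frac14,\frac12]$, there are numbers $\ve_\rho\to0$ such that every rescaled arc satisfies
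\begin{equation}\label{ellipse}
|dP(\dot\gamma)|\le\ve_\rho|\dot\gamma|\qquad\mbox{where }\tfrac14\le P\le\tfrac12 .
\end{equation}

The ellipse $\{P=\frac38\}$ in the quadric bounds the $\tJ_0$-holomorphic disk $\{\eta_0=\frac38\}$, on which $a=\frac14(P-\frac38)$. By (\ref{normal}) it is transverse to the characteristic foliation. So for small $\rho$, the foliation of a fixed thin ring around this ellipse consists of segments crossing the ring.

Suppose that an arc enters $\{P<\frac14\}$. Its ends lie on $\cL$, so it has a point with $P=\frac38$. If $\rho$ is small, (\ref{ellipse}) forces the arc to make two full turns inside the ring, starting from that point. Then it meets some leaf twice, which is impossible. \qed

\begin{proposition}\label{hyp}
Every hyperbolic point $q$ which is not accessible has a neighborhood which is disjoint from all arcs of $\cM$.
\end{proposition}

{\bf Proof:} Consider a stable separatrix of $q$ which is not in $\cB$, and the closed side of the unstable manifold which contains it. Near $q$ this side misses all the sets $\Omega(\tu)$. Indeed, the unstable manifold is disjoint from $\cB\cup\{e\}$. The remaining points flow backward into the neighborhood which corollary \ref{frontier} assigns to a fixed point of the separatrix.

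If no stable separatrix lies in $\cB$, we are done. Otherwise $q$ is negative and has two stable separatrices in $\cD$, exactly one of which lies in $\cB$. Then, in a chart of $\hat\cD$, there is a closed round disk $B$ with $q\in\partial B$ which misses all the sets $\Omega(\tu)$. If $q\in\cL$, then $\cL$ is the stable manifold, and we choose the chart and $B$ symmetric under $\sigma$.

Choose a smooth function $h$ on $\R\times M$ with compact support near $(0,q)$. We take $h$ to be $\sigma$-invariant if $q\in\cL$, and zero near $\R\times\cL$ otherwise. On $\{0\}\times\hat\cD$ we require $h$ to be a nonnegative radial bump function, with nonzero derivative wherever it is positive except at its center. We also require that $h(q)>0$, and that the disk $\{h\ge h(q)\}$ lies in $B$ and touches $\partial B$ only at $q$.

For large $K$ the function $K(e^a-1)+h$ is plurisubharmonic. Its composition with a solution extends to an even subharmonic function on the unit disk, so it attains its maximum on the circle. At a maximum point of $h\circ\gamma$ we therefore have
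\begin{equation}\label{touch}
dh(\dot\gamma)=0,\qquad K\lambda(\dot\gamma)+d^ch(\dot\gamma)\ge0 .
\end{equation}
Suppose that arcs $\gamma_k$ come arbitrarily close to $q$, and let $p_k\in\gamma_k$ be maximum points of $h$. Since $p_k\notin B$, we have $p_k\to q$. Along a subsequence, the unit tangent vectors of $\gamma_k$ at $p_k$ converge to some $V\in T_q\cD=\xi_q$. By (\ref{touch}) we have $dh(V)=0$ and $dh(JV)\le0$. The last inequality is strict, because $V$ and $JV$ span $T_q\cD$. So $h$ increases to the right of $V$, with respect to the complex orientation.

On the other hand, the set $\cD\cap\{h>h(p_k)\}$ is connected, misses $\gamma_k$ and meets $B$. So it is disjoint from $\Omega(\tu_k)$, which lies to the left of $\gamma_k$. Thus $h$ also increases to the right of $V$ with respect to the orientation of $\cD$. The two orientations agree, so $q$ is positive. This is a contradiction. \qed

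{\bf Remark:} Accessible points can indeed be reached. In (\ref{model}) replace $\frac14|z|^2$ by a strictly subharmonic function $F$ which agrees with it near the real axis, and take $\lambda=dv+d^cF$. The curves $\{w=-\tau\}$ have their arcs on $\{v=0\}$ and lie over the sublevel sets of $F$. If the component of $0$ in these sets grows until it meets a saddle of $F$, the arcs run into that saddle.

\section{Proof of theorem \ref{main}}

The statement on the decay rate is part of lemma \ref{hopf}. Let $\tu_k\in\cM$. By (\ref{energy}) the energies are bounded. We pass to subsequences without changing notation.

\step{First step: If $\min a_k\to-\infty$, then (b) holds.}

Put $m_k=\max\,(1-|\zeta|)\,|\nabla\tu_k(\zeta)|$, and suppose that $m_k$ is bounded. The Laplacian of the even extension of $a_k$ is a positive measure on the unit disk of mass $2E(\tu_k)$. Its density with respect to hyperbolic area is then uniformly bounded. The number $-a_k(\zeta)$ is the integral of the Green's function with pole $\zeta$ against this measure. The Green's function depends only on the hyperbolic distance from the pole. It is integrable on the hyperbolic unit ball and bounded outside of it. So $a_k$ would be uniformly bounded. Hence we may assume that $m_k\to\infty$.

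Let the maximum be attained at $\zeta_k$, and put $R_k=|\nabla\tu_k(\zeta_k)|$. Then $|\nabla\tu_k|\le2R_k$ within distance $m_k/(2R_k)$ of $\zeta_k$, and this region does not meet the semicircle. Rescale the domain by $R_k$ and subtract $a_k(\zeta_k)$ from $a_k$. A subsequence converges in $C^\infty_{loc}$ to a nonconstant plane, or to a nonconstant half-plane with boundary on $\R\times\cL$. By lemma \ref{hopf}, the Hofer energy and the $d\lambda$-area of the limit are at most $\liminf E(\tu_k)$. Theorem \ref{HA} gives the closed orbit or the chord. It is contractible because the approximating circles or semicircles are.

\step{Second step: Reduction to a compact subset of the basin.}

From now on assume that $a_k\ge-N$. Suppose that the arcs accumulate at a singular point. By section \ref{sec-sing}, either (c) holds, or the $\tu_k$ are local solutions at an elliptic point of $\cL$, with $\ve_k\to0$. The leaves near such a point are rays, so the normalization amounts to one fixed automorphism of $D^+$, and (a) holds.

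Otherwise the arcs stay away from $\Gamma$. By corollary \ref{frontier} they then lie in a compact set $C\subset\cB$.

\step{Third step: The energy does not concentrate.}

Fix $\zeta_0\in D^+$. We claim that
\begin{equation}\label{noconc}
\lim_{\delta\to0}\ \sup_k\int_{B_\delta(\zeta_0)\cap D^+}\tu_k^*\omega=0 .
\end{equation}
The Dirichlet integrals of the $\tu_k$ are bounded, since $a_k\ge-N$. By the Courant--Lebesgue lemma there are radii $r_k\in(\delta,\sqrt\delta)$ for which the image of $c_k=\partial B_{r_k}(\zeta_0)\cap D^+$ has length $O(|\log\delta|^{-1/2})$. Let $I_k$ be the part of the semicircle inside $B_{r_k}(\zeta_0)$. The form $e^a\lambda$ vanishes on $\R\times\cL$, so
\[
\int_{B_{r_k}(\zeta_0)\cap D^+}\tu_k^*\omega=\int_{c_k}\tu_k^*(e^a\lambda)+\int_{I_k}\gamma_k^*(g\,d\vartheta).
\]
The first term is small and $g$ is bounded on $C$. Since $\vartheta\circ\gamma_k$ is monotone, it suffices to show that $\vartheta$ has almost the same value at the two ends of $\gamma_k|_{I_k}$. We take $\delta$ small and distinguish three cases.
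\begin{itemize}
\item If $|\zeta_0|<1$, then $I_k$ is empty.
\item If $|\zeta_0|=1$ and $\zeta_0\ne\pm1$, then the two ends are joined by the short curve $u_k(c_k)$, and $\vartheta$ is uniformly continuous on $C$.
\item If $\zeta_0=1$, then $\vartheta=0$ at one end. The other end is a point of $C$ which is joined to $\cL$ by $u_k(c_k)$. Since $C\cap\cL\subset\{\vartheta=0\}\cup\{\vartheta=\pi\}$, the value of $\vartheta$ there is close to $0$ or to $\pi$. By the normalization it is less than $\frac\pi2$, so it is close to $0$. The corner $\zeta_0=-1$ is treated in the same way.
\end{itemize}
This proves (\ref{noconc}).

\step{Fourth step: Gradient bound and convergence.}

Suppose that $R_k=\max|\nabla\tu_k|\to\infty$, the maxima being attained at points $\zeta_k\to\zeta_0$. After rescaling the domain by $R_k$, the gradients are at most one. The values lie in a compact set, and the boundary values lie in compact parts of totally real surfaces. A ball of fixed radius around a corner is mapped into $\R\times U$, so we can reflect there. Elliptic estimates now bound the second derivatives of the rescaled maps. Hence $\tu_k$ has a definite amount of energy within distance $1/R_k$ of $\zeta_k$. This contradicts (\ref{noconc}).

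So the gradients are bounded, and the same estimates bound all derivatives on $D^+$. A subsequence converges in $C^\infty(D^+)$. The arc of the limit lies in $C$ and runs from $\vartheta=0$ to $\vartheta=\pi$. So the limit is nonconstant and belongs to $\cM$. \qed

\section{Transversality and continuation}

Let ${\mathcal X}$ be the Banach manifold of $W^{1,4}$-maps $D^+\to\R\times M$ which take the diameter to $\R\times\cL$, the semicircle to $\{0\}\times(\hat\cD\setminus\Gamma)$, and the point $i$ to the leaf $\vartheta=\frac\pi2$. The two boundary conditions intersect cleanly. Charts are therefore given by the exponential map of a metric for which both are totally geodesic.

The Cauchy--Riemann operator is a smooth section $\bar\partial$ of the usual bundle of $L^4$-forms over ${\mathcal X}$. Its zeros are smooth. A zero close to $\cM$ belongs to $\cM$, because its arc is transverse to the foliation and so cannot cross $\cL$. On $\cM$ the $C^0$-, $W^{1,4}$- and $C^\infty$-topologies agree, by the last two steps of the previous section.

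Given $\tu\in\cM$, double the bundle $\tu^*T(\R\times M)$ along the diameter. Apart from the normalization, which has codimension one, the linearization of $\bar\partial$ is the reflection invariant part of a Cauchy--Riemann operator on the disk with totally real boundary condition. So it is a Fredholm operator.

\begin{lemma}\label{regular}
At the local solutions near $e$ the linearization is onto and has index one. It is also onto at every immersed element of $\cM$ at which it has index one.
\end{lemma}

{\bf Proof:} At a local solution the linearized boundary condition on the circle is
\[
\im\delta w=0,\qquad\tfrac\ve2\,\re(\bar\zeta\,\delta z)=-\re\delta w .
\]
These are two scalar Riemann--Hilbert problems, of Maslov indices $0$ and $2$, which can be solved one after the other. Both are onto. Their invariant kernels are spanned by $\delta w=1$ and by $\delta z=1-\zeta^2$. The normalization removes the second of these.

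At an immersed solution the linearization preserves the sections tangent to the curve. On these it is an isomorphism, because of the normalization. So the induced operator on the normal line bundle has index one, and in particular a nonzero kernel. A Cauchy--Riemann operator on a line bundle over the disk, with totally real boundary condition and nonzero kernel, is onto \cite{HLS}. We apply this to the doubled operator. \qed

Let $\cM_0\subset\cM$ be the set of solutions for which $u|_{[-1,1]}$ is homotopic in $\cL$, with fixed ends, to the arc $\Omega(\tu)\cap\cL$. This set is open and closed. It contains the local solutions at $e$. It contains no local solution at another elliptic point, since such a solution runs along the complementary arc of $\cL$.

{\bf Proof of corollary \ref{family}:} After reparameterization the family is an injective path in $\cM_0$. The hypotheses exclude (b) and (c) in theorem \ref{main}. A constant limit could only be $e$. In that case the family would return to local solutions which it has already passed through. So all limits belong to $\cM$.

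The Fredholm index at a limit is one, by continuity. If the limit is immersed, lemma \ref{regular} shows that $\cM$ is a one-manifold near it. An injective path passes through each end of a small interval around this limit at most once. Hence it converges. \qed

{\bf Proof of corollary \ref{fill}:} Suppose that case (b) of theorem \ref{main} never occurs. Then $\cM_0$ becomes compact when the local solutions with $\ve<\ve_1$ are removed, where $\ve_1$ is small. By proposition \ref{ell-bd}, these solutions form an open ray in $\cM_0$ with a single end point. Choose a neighborhood of $\cM_0$ on which $\bar\partial$ is Fredholm, and keep only the component containing the ray. On this component the index is one.

The zeros at which the linearization is not onto form a compact set, disjoint from the closed ray. Choose finitely many smooth sections $s_j$, supported close to this set, which span the cokernels along it. Consider the zeros of $\bar\partial+\sum t_js_j$ in a small closed neighborhood of $\cM_0$, with the open ray removed. Fredholm maps are locally proper, so for small $t$ this set is compact and avoids the frontier of the neighborhood. By Sard's theorem it is a one-manifold for almost all small $t$. It has exactly one boundary point, which is absurd. So (b) occurs. \qed

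\section{Intersection properties}\label{sec-int}

At boundary points on $\R\times\cL$, the arguments in \cite{III} reflect the curves and appeal to positivity of intersections. However, the reflections of disjoint half-disks need not be disjoint. The following construction shows that this matters.

{\bf Proof of theorem \ref{counter}:} We first work in the model (\ref{model}), where $\R\times\R^3={\bf C}^2$. Choose a smooth function $\psi\ge0$ with $\psi(\frac34i)>0$ and with compact support in
\[
\{|z|>\tfrac12,\ \ \tfrac\pi3<\arg z<\tfrac{2\pi}3\}.
\]
For small $\delta>0$ let $\Sigma=\{v=\delta\psi(z),\ \im z\ge0\}\subset\R^3$. This surface is in normal form along its Legendrian boundary, and its only singular point is $e=0$.

\step{First step: A family of strips.}

Extend $\psi$ by $\psi(\bar z)=-\psi(z)$, and let $H$ denote harmonic conjugation on the unit circle. For an even real function $p$ on the circle, let $z$ and $w$ be the holomorphic functions with boundary values
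\[
z=\tau\zeta\,e^{p+iHp},\qquad w=-\tfrac14\tau^2-\delta H[\psi(z)]+i\delta\psi(z).
\]
They are real on the diameter, and $(z,w)(0)=(0,-\frac14\tau^2)$. The boundary lies in $\{a=0\}$ if and only if
\[
\tfrac14\tau^2(e^{2p}-1)=\delta H[\psi(z)].
\]
For $\delta=0$ this equation has the non-degenerate solution $p=0$. The implicit function theorem in H\"older spaces gives a smooth family of small solutions for $\frac14\le\tau\le1$, if $\delta$ is small. We have $p=0$ for $\tau\le\frac12$, and we put $p=0$ for all smaller $\tau$ as well.

Write $\Phi(\tau,\zeta)=(z,w)$. This map equals $(\tau\zeta,-\frac14\tau^2)$ for $\tau\le\frac12$ and is $C^1$-close to it elsewhere. So $\Phi$ is an injective immersion of $(0,1]\times D^+$. Each $\Phi(\tau,\cdot)$ is a solution with arc on $\Sigma$.

\step{Second step: A quotient.}

The function $v\circ\Phi(\frac34,\cdot)$ is harmonic on $D^+$. It is nonnegative on the boundary and not identically zero, so it is positive in the interior. Choose an interior point $\zeta_1$ close to $0$ at which $\arg z=\frac{2\pi}3$. Let $c>0$ be the value of $v$ at this point, and define
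\[
G(z,w)=(e^{2\pi i/3}z,\ w+ic).
\]
Then $G^{-1}\Phi(\frac34,\zeta_1)$ lies in $\R^2$, close to $\Phi(\frac34,0)$. The restriction of $\Phi$ to $(0,1]\times[-1,1]$ is a local diffeomorphism into $\R^2$ at $(\frac34,0)$. Hence
\begin{equation}\label{hit}
\Phi(\tfrac34,\zeta_1)=G\,\Phi(\tau_2,\zeta_2)\quad\mbox{for some }\tau_2\in(0,1),\ \zeta_2\in(-1,1).
\end{equation}

The map $G$ preserves $a$, $\lambda$ and $\tJ$, and it generates a free and proper action on $\R^3$. We claim that $\Sigma$ embeds in the quotient. Suppose that $G^j$, with $j\ne0$, maps a point of $\Sigma$ into $\Sigma$. Since $\Sigma$ is a graph, $j$ is not divisible by $3$. So the $z$-coordinates of the two points lie in the closed upper half-plane and differ by a rotation through $\pm\frac{2\pi}3$. Then neither lies in the support of $\psi$. Thus $v=0$ at both points, contradicting $jc\ne0$.

The quotient of $\{|z|\le3\}$ is a solid torus with a $T^2$-invariant contact form. Gluing in a second invariant solid torus gives a closed contact manifold $(M,\lambda)$. Take the half-disk $\Sigma\cap\{|z|\le2\}$, and modify it in $\{|z|>\frac32\}$ as follows. Approximate the remaining part of its boundary by a Legendrian arc, make the singular points non-degenerate, and bring the surface into normal form. Call the resulting disk $\cD$. Choose $J$ standard near $\cL=\partial\cD$ and on $\{|z|\le\frac32\}$. (A dilation makes $\theta$ range in a circle of length one, if desired.) The maps $\Phi(\tau,\cdot)$ descend to solutions $\tu_\tau$ in $\R\times M$, with $u_\tau(0)=e$.

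\step{Third step: The first intersection.}

Extend $\Phi$ continuously by $\Phi(0,\cdot)=0$. Consider all pairs of points with $\Phi(\tau,\zeta)=G^j\Phi(\tau',\zeta')$ for some $j\ne0$. Only finitely many $j$ occur, so these pairs form a compact set. It is nonempty by (\ref{hit}). It contains no pair with $\tau=0$ or $\tau'=0$: both points would then have $a=0$ and would lie on $\Sigma$.

Let $\tau_0>0$ be the minimum of $\max(\tau,\tau')$ over this set. The solutions $\tu_\tau$ with $\tau<\tau_0$ are embedded and pairwise disjoint, and they start with the local solutions at $e$. They converge smoothly to $\tu_{\tau_0}$. In particular their gradients are bounded, and for $\tau$ bounded away from $0$ their arcs stay away from $\Gamma$. So all hypotheses of \cite[Theorem 1.2]{III} hold. By the choice of $\tau_0$, the limit either is not injective or meets some $\tu_\tau$ with $0<\tau<\tau_0$. \qed

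\section{Proof of theorem \ref{chord}}

Recall that $\xi$ is overtwisted if some embedded disk has Legendrian boundary and no singular points on its boundary. Equivalently, some Legendrian knot with $\mathrm{tb}=0$ bounds an embedded disk. Let $\xi$ be tight, so that $n=|\mathrm{tb}(\cL)|\ge1$.

Suppose that $\cL$ has no chord of action at most $\frac12\vol(\cD)$. The set of actions of chords is closed and bounded away from zero. So there is $T$ with $2T>\frac12\vol(\cD)$ such that no chord has action at most $2T$. The Reeb flow then extends the coordinates $(\theta,x,y)$, with $\lambda=dy+x\,d\theta$ and $\theta\in\R/{\bf Z}$, to an embedded neighborhood $N$ of the annulus $\{x=0,\ |y|\le T\}$.

\step{First step: A disk whose boundary is a staircase.}

Consider a box $\{|x|\le\rho,\ |y|\le h\}$, which is a solid torus. A \emph{staircase} is a simple closed curve on its boundary which consists of the following pieces.
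\begin{itemize}
\item There are $2n$ vertical \emph{sides} $\{\theta=\frac j{2n},\ x=(-1)^j\rho\}$, where $j\in{\bf Z}/2n$.
\item There are $2n$ \emph{steps}, lying alternately in the top and the bottom face. The step from side $j$ to side $j+1$ is a graph $\theta=\kappa_j(x)$. The function $\kappa_j$ is monotone, constant near $x=\pm\rho$, and has total variation $\frac1{2n}$.
\end{itemize}
The integral of $|\lambda|$ over all steps is at most $\rho$.

After a $C^1$-small perturbation, $\cD$ is a union of rays near $\cL$. It meets the boundary of a small box in a curve which runs once around in the $\theta$-direction and $n$ times around the meridian. This curve is isotopic to a staircase. In the shell between the boxes with $\rho=h=2$ and $\rho=h=1$, fix an embedded annulus which connects the union of rays to the staircase. We choose it so that near the staircase it lies in the vertical surfaces $\theta=\kappa_j(x)$, where the $\kappa_j$ are extended by constants.

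Scale $(x,y)$ by a small factor $\rho$, and use this annulus in place of the part of $\cD$ in the box of size $2\rho$. The scaling multiplies $\lambda$ by $\rho$. So $\vol$ changes only by $O(\rho)$.

Next apply a diffeomorphism of the form $(\theta,x,y)\mapsto(\theta,x,\psi(x,y))$, with compact support in $N$, which stretches the box of size $\rho$ onto
\[
Q=\{|x|\le\rho,\ |y|\le T\}.
\]
It preserves vertical surfaces and the form $d\lambda=dx\wedge d\theta$. We obtain an embedded disk $\cD_0$ which meets $Q$ exactly in its boundary. This boundary is a staircase, and near it $\cD_0$ lies in the surfaces $\theta=\kappa_j(x)$.

The sides are traversed alternately upward and downward, so $|\int_{\cD_0}d\lambda|\le\rho$. If $\rho$ and the initial perturbation are small, we conclude that
\begin{equation}\label{small}
\int_{\cD_0}(d\lambda)_++\rho<2T .
\end{equation}
The characteristic vector field $Z$ points out of $\cD_0$ along the upward sides and into $\cD_0$ along the downward sides. We say that a leaf \emph{joins} two sides if a segment of it runs through the interior of $\cD_0$ from an interior point of one side to an interior point of the other.

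\step{Second step: No leaf joins two consecutive sides.}

Suppose that a leaf does so. We may assume that the step $\theta=\kappa_j(x)$ between these sides lies in the top face. Let $y_\pm\in(-T,T)$ be the heights of the ends of the leaf on $x=\pm\rho$. The leaf cuts off a disk $\cD_1\subset\cD_0$, bounded by the leaf, the upper parts of the two sides, and the step.

On a vertical surface $\theta=\kappa(x)$ the leaves are the solutions of
\begin{equation}\label{ode}
y'(x)=-x\,\kappa'(x).
\end{equation}
We claim that there is a real valued function $\kappa$, equal to $\kappa_j$ near $\pm\rho$, for which a solution $y(x)$ runs from $y_-$ to $y_+$ inside $(-T,T)$. Take a monotone function $\kappa^0$, equal to $\kappa_j$ near $\pm\rho$, which varies only so close to $x=0$ that $\int|x\,d\kappa^0|$ is much smaller than $T-\max|y_\pm|$. Take a bump function $b$ supported in $(-\rho,\rho)$ with $xb'\le0$ and $\int b\,dx=1$. For $\kappa=\kappa^0+cb$ the solutions of (\ref{ode}) change by $c-\int x\,d\kappa^0$, and they are monotone up to the small error caused by $\kappa^0$. A suitable constant $c$ proves the claim. The function $\kappa$ may be very large, which does no harm because $\theta$ ranges over a circle.

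Let $\chi(y)$ equal $1$ near the range of $y(x)$ and $0$ near $T$. The graph
\[
\theta=\chi(y)\kappa(x)+(1-\chi(y))\kappa_j(x),\qquad|x|\le\rho,\quad y(x)\le y\le T,
\]
is an embedded disk in $Q$. It continues $\cD_1$ smoothly across the two sides and the step. The union is an embedded disk whose boundary is a closed leaf without singular points. This contradicts tightness.

\step{Third step: Some upward side is not joined to any side.}

If no two sides are joined, there is nothing to prove. Otherwise choose a joining leaf, and one of the two parts into which it cuts $\cD_0$, such that this part contains as few complete sides as possible. The leaf joins a downward side to an upward side, so this number is even. By the second step it is not zero. Hence the part contains a complete upward side $I$. A leaf joining $I$ to another side could not cross the chosen leaf, and so it would cut off fewer complete sides. Thus no such leaf exists.

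\step{Fourth step: The flux through $I$.}

Parameterize $I$ by $y\in(-T,T)$. Follow the flow of $Z$ backward from each point of $I$ until the first time $s(y)\in(0,\infty]$ at which it meets $\partial\cD_0$. This defines an injective immersion of $\{0\le s<s(y)\}$ into $\cD_0$. It pulls $\lambda$ back to $g(y,s)\,dy$, where $g>0$ and $g(y,0)=1$. It pulls $\mu$ back to the density $g\,dy\,ds$, and $d\lambda$ to the signed density $-\partial_sg\,dy\,ds$. Therefore
\[
\int_{\cD_0}(d\lambda)_+\ge\int_{-T}^T\big(1-\inf_sg(y,s)\big)\,dy .
\]
Since $\cD_0$ has finite area, $\inf_sg=0$ for almost all $y$ with $s(y)=\infty$.

If $s(y)<\infty$, the trajectory ends on a step, by the choice of $I$. By Sard's theorem, almost all these trajectories arrive transversally and away from the corners. For such $y$ the end point depends smoothly and injectively on $y$, and it pulls $|\lambda|$ back to $g(y,s(y))\,dy$. So the integral of $\inf_sg$ over these $y$ is at most $\rho$.

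Altogether $\int_{\cD_0}(d\lambda)_+\ge2T-\rho$, which contradicts (\ref{small}). This proves the inequality.

\step{Fifth step: Optimality.}

In $\R^3$ with $\lambda=dy+x\,d\theta$ consider the embedded disk
\[
\cD=\{(\theta,\ 3\theta t,\ (1-\theta^2)t)\ :\ \theta^2+t^2\le1\}.
\]
Its boundary is Legendrian and has a single chord, at $\theta=0$, of action $2$. On $\cD$ we have $d\lambda=3\theta\,dt\wedge d\theta$, so $\vol(\cD)=4$. By Darboux's theorem and a dilation, every contact structure has a contact form which equals this one on a copy of the cube $[-10,10]^3$. Reeb trajectories starting on $\partial\cD$ stay in the cube up to time $2$. So equality is attained.

Finally let $\xi$ be overtwisted. Take a disk $\cD$ with $\mathrm{tb}(\partial\cD)=0$, and arrange that it equals $\{y=0,\ x\ge0\}$ near $\cL=\partial\cD$. For small $\ve$ the annulus $A=\{x=0,\ 0\le y\le\ve\}$ meets $\cD$ only in $\cL$. Replace $\lambda$ by $F\lambda$, where $F>0$ equals $1$ near $\cD$ and depends only on $y$ along $A$. This does not change $\vol(\cD)$. The restriction $F(y)\,dy$ of the new form to $A$ is closed, so the new Reeb vector field is tangent to $A$. Trajectories starting on $\cL$ need the time $\int_0^\ve F\,dy$ to cross $A$, and this time can be made arbitrarily large. \qed

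\end{document}
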